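\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\calT}{\mathcal{T}}

\begin{document}

\title{\bf The Query Complexity of Testing Long Cycles in Boolean Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Functions $f_1,\ldots,f_k:\F_p^n\to\{0,1\}$ are {\em $k$-cycle-free} if the equation $x_1+\cdots+x_k=0$ has no solution with $f_i(x_i)=1$ for all $i$. Haviv and Xie proved a lower bound for the canonical tester of this property, in which the exponent of $1/\eps$ is linear in $k$. The upper bound of Fox, Lov\'asz, and Sauermann also has a linear exponent. For general testers, however, the known arguments give a lower bound whose exponent tends to $1$ as $k$ grows.

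We determine the optimal exponent of non-adaptive testers asymptotically in $k$, for every prime $p$. Over $\F_2$ it converges to $1+\frac23H(1/3)=1.612\ldots$, where $H$ is the binary entropy function. The lower bound allows two-sided error, and the matching tester has one-sided error. We also determine the exponent exactly for $4$-cycles over $\F_2$, and show that for every $k\ge5$ even adaptive testers need $\Omega(1/\eps^{5/4})$ queries.
\end{abstract}

\section{Introduction}

A {\em tester} for a property of functions~\cite{RS,GGR} is a randomized algorithm that reads a few values of its input. It has to accept inputs that have the property and to reject inputs that are $\eps$-far from it, in both cases with probability at least $2/3$. It has {\em one-sided error} if it never rejects an input with the property, and it is {\em non-adaptive} if it chooses all its queries before seeing any answer. A basic algebraic property is freeness of solutions to a single linear equation. Most of what is known about testing it concerns one specific tester. This paper asks how well the best tester can do.

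\subsection{Testing $k$-Cycle-Freeness}

Fix a prime $p$ and an integer $k\ge3$. A {\em $k$-cycle} of $f_1,\ldots,f_k:\F_p^n\to\{0,1\}$ is a zero-sum tuple $(x_1,\ldots,x_k)$ with $f_i(x_i)=1$ for all $i$. The functions are {\em $\eps$-far} from $k$-cycle-freeness if at least $\eps p^n$ of their values must be changed to destroy all $k$-cycles. The {\em canonical tester} looks for a $k$-cycle among independent uniform zero-sum tuples. Green~\cite{Green} showed that the number of queries it needs does not depend on $n$.

Lower bounds for this tester come from {\em local perfect-matching-free families} (local PMFs), also called $k$-colored sum-free sets. These are lists of zero-sum tuples $(x_t^{(1)},\ldots,x_t^{(k)})$ in which $\sum_ix^{(i)}_{t_i}=0$ forces $t_1=\cdots=t_k$. Following the work of Bhattacharyya and Xie~\cite{BX} and of Fu and Kleinberg~\cite{FK} on triangles, Haviv and Xie~\cite[Theorem~1.7]{HX} proved that the canonical tester needs $1/\eps^{g(k)-o(1)}$ queries, where $g(k)=\frac{k-1-\gamma}{1-\gamma}$ and $\gamma=H(1/k)/\log_2p$. They also proposed a route to super-polynomial lower bounds through sunflower conjectures.

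That route was closed by the polynomial method~\cite{CLP,EG}. To describe the later results, define
\[
p^{\gamma_k}=\min_{0<t\le1}\frac{1+t+\cdots+t^{p-1}}{t^{(p-1)/k}}\quad(k\ge2),\qquad
\rho_k=\frac{\gamma_k}{1-\gamma_k},\quad C_k=k-1+(k-2)\rho_k\quad(k\ge3).
\]
For $p=2$ we have $\gamma_k=H(1/k)$ and $C_k=g(k)$. Lov\'asz and Sauermann~\cite{LS}, extending~\cite{KSS}, constructed essentially optimal local PMFs, which raise $g(k)$ to $C_k$ for odd $p$. Fox and Lov\'asz~\cite{FL} proved the upper bound $O(1/\eps^{C_3})$ for triangles, and Fox, Lov\'asz, and Sauermann~\cite{FLS} proved an upper bound with exponent $k-1+(k-2)\rho_3$ for all $k$.

General one-sided error testers over $\F_2$ were related to the canonical tester in~\cite{BX} (see also~\cite{FK}). Since $Q$ queries contain at most $Q^{k-1}$ zero-sum tuples, such a comparison leads to the exponent $C_k/(k-1)$, which tends to $1$ as $k$ grows. For long cycles over $\F_2$, this leaves the optimal exponent anywhere between $1+o(1)$ and about $12.24k$.

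\subsection{Our Contribution}

Let $\alpha(k,p)$ be the infimum of all $\alpha$ for which $k$-cycle-freeness over $\F_p$ has a non-adaptive tester with $O(1/\eps^\alpha)$ queries. Two-sided error is allowed in this definition, but all our upper bounds are achieved with one-sided error. Put
\[
\beta_p=\max_{j\ge2}\Big(1-\frac1j\Big)\gamma_j .
\]
Our main result determines the exponent for long cycles.

\begin{theorem}\label{thm:main}
For every prime $p$ and every sufficiently large $k$,
\[
1+\beta_p\ \le\ \alpha(k,p)\ \le\ 1+\beta_p+O_p\Big(\frac{\log k}{k}\Big).
\]
In particular, $\lim_{k\to\infty}\alpha(k,2)=1+\frac23H(1/3)=1.612\ldots$. Moreover, as $k\to\infty$, uniformly over all primes $p$,
\[
\alpha(k,p)=1+(1+o(1))\cdot\beta_p\cdot\max(1,\log_kp).
\]
\end{theorem}

Thus $C_k/(k-1)$ is not the right exponent in general. Over $\F_2$ the lower bound $1.612\ldots$ holds for all $k\ge5$, and it exceeds $C_k/(k-1)$ for all $k\ge13$. The next theorem shows that $C_k/(k-1)=1+\frac{k-2}{k-1}\rho_k$ is nevertheless a good approximation when $\rho_k$ is large.

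\begin{theorem}\label{thm:allk}
For every $k\ge3$ and every prime $p$,
\[
1+\frac{k-2}{k-1}\,\rho_k\ \le\ \alpha(k,p)\ \le\ 2+\frac{k-1}{k}\,\rho_k .
\]
Furthermore, $\alpha(4,2)=g(4)/3=3.865\ldots$ and $2.947\le\alpha(5,2)\le2.954$.
\end{theorem}

Finally, the exponent stays bounded away from $1$ with no restriction on the tester.

\begin{theorem}\label{thm:adaptive}
For every $k\ge5$ and every prime $p$, every tester for $k$-cycle-freeness over $\F_p$, possibly adaptive and with two-sided error, makes $\Omega(1/\eps^{5/4})$ queries.
\end{theorem}

When $p\nmid k$, all three theorems hold for a single function $f_1=\cdots=f_k$ as well, by the transformation of~\cite[Lemma~2.1]{HX}. We do not determine $\alpha(k,p)$ exactly for any fixed $k\ge5$, and the adaptive exponent for long cycles remains open between $5/4$ and $1+\beta_p+o(1)$. Remark~\ref{rem:cap} shows that the exact values for small $k$ and odd $p$ are tied to the sunflower problem over $\mathbb Z_3$.

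The lower bounds hide a short cycle inside a long one. We let $k-j$ of the functions be the indicator of a subspace of density about $\eps$, and let the other $j$ project onto a local PMF in the quotient. For $j=2$, this configuration appears in a related extremal problem of Sauermann~\cite{Sau}.

The tester queries random subsets of cosets of a random subspace. We analyze it by a second moment computation, weighted by a maximum entropy distribution on the $k$-cycles. The main step bounds the dependence among any $j$ entries of such a random cycle. To this end we group the variables into $j$ blocks and play two estimates against each other. One is an entropic removal lemma for $j$-cycles, applied to the block sums. The other is an entropic version of an exchange argument from~\cite{Sau}. They meet exactly at the exponent of the lower bound.

\subsection{Outline}

Section~\ref{sec:prelim} collects notation and simple facts. Section~\ref{sec:lower} contains the lower bounds, including Theorem~\ref{thm:adaptive}. Section~\ref{sec:entropy} proves the entropic removal lemma. Section~\ref{sec:tester} presents the tester and completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:allk}.

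\section{Preliminaries}\label{sec:prelim}

From now on, logarithms and entropies of random variables are to base $p$. Implicit constants may depend on $k$ and $p$, except in statements where these tend to infinity.

The sequence $\gamma_k$ is non-increasing, $\gamma_2=1$, and $\gamma_3<1$. With $z=(p-1)/k$ we have
\begin{equation}\label{eq:gamma}
\max(p^{2/k},\,p/k)\ \le\ p^{\gamma_k}\ \le\ (1+z)(1+1/z)^z\ \le\ e(1+p/k).
\end{equation}
Indeed, $F=1+\cdots+t^{p-1}$ satisfies $F\ge F^{2/k}\ge p^{2/k}t^z$ by the AM--GM inequality, and at least $p/k$ of its terms are at least $t^z$. For the upper bound take $t=z/(1+z)$. It follows that $C_k\ge k$, and that $\rho_k=O_p((\log k)/k)$.

\begin{theorem}[\cite{LS}]\label{thm:LS}
For every $k\ge3$ and prime $p$, there are local PMFs for $k$-cycles in $\F_p^m$ of size $p^{\gamma_km-O(\sqrt m)}$.
\end{theorem}

\begin{claim}\label{claim:far}
Let $f_1,\ldots,f_k:\F_p^n\to\{0,1\}$.
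\begin{enumerate}
\item If some distribution on their $k$-cycles gives every value of every entry probability at most $1/(\eps p^n)$, then the functions are $\eps$-far from $k$-cycle-freeness.
\item If they are $\eps$-far, then some distribution on their $k$-cycles has marginals that are uniform on sets $X_1,\ldots,X_k$ of a common density at least $\eps/k$.
\end{enumerate}
Distributions of both kinds continue to exist when dummy variables are added.
\end{claim}

\begin{proof}
The first item is a union bound. For the second, call two tuples {\em disjoint} if they differ in each of the $k$ entries, and take the uniform distribution on a maximal family of pairwise disjoint $k$-cycles. On dummy variables use an independent uniform zero-sum tuple.
\end{proof}

Let $G=\F_p^n$, and let $\calZ$ be the set of zero-sum tuples in $G^k$. Let $V$ be the space of $\F_p$-linear forms in $x_1,\ldots,x_k$ modulo the relation $\sum_ix_i=0$, so $\dim V=k-1$. For a subspace $L\subseteq V$ and $x\in\calZ$, let $L(x)\in G^{\dim L}$ list the values at $x$ of a fixed basis of $L$. A list of forms will stand for its span.

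A {\em random $d$-box} is the set $\{x\in\calZ: x_i\in b_i+U\text{ for all }i\}$, where $b\in\calZ$ and the $d$-dimensional subspace $U\subseteq G$ are uniform and independent.

\begin{claim}\label{claim:box}
Let $\theta=p^d/|G|$. A given value of $L$ is attained in a random $d$-box with probability $\theta^{\dim L}$. In particular, $x\in\calZ$ lies in the box with probability $\theta^{k-1}$, and conditioned on this event $U$ is uniform. If $L$ consists of all the forms on which $x$ and $x'$ agree, then both lie in the box with probability at most $\theta^{2(k-1)-\dim L}$.
\end{claim}

\begin{proof}
For every fixed $U$ the value $L(b)$ is uniform, which gives the first two statements. The vectors $x_i-x_i'$ span a space of dimension $r=k-1-\dim L$, and $U$ contains this space with probability at most $\theta^r$.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

\subsection{Non-adaptive Testers}

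We relax local PMFs so that only $j$ of the indices have to agree.

\begin{definition}
An {\em $(m,K,K')$ $j$-partial PMF} is a list of zero-sum tuples $(x_t^{(1)},\ldots,x_t^{(k)})_{t\in[K]}$ over $\F_p^m$ with two properties. First, $\sum_ix_{t_i}^{(i)}=0$ implies $t_1=\cdots=t_j$. Second, for each $i>j$, no vector equals $x_t^{(i)}$ for more than $K/K'$ values of $t$.
\end{definition}

\begin{lemma}\label{lem:partial}
Suppose that an $(m,K,K')$ $j$-partial PMF exists with $K$ sufficiently large, where either $2\le j\le k-2$, or $j=k-1$ and $K'=K$. Then every non-adaptive tester for distance $\eps=K'/(2^jp^{m+1})$ makes $\Omega(K^{1-1/j}/\eps)$ queries.
\end{lemma}

\begin{proof}
Let $r=\lceil\log(K/K')\rceil$ and $n=m+r$. We handle two-sided error by the standard device of random parities. Choose independent strings $\xi_1,\ldots,\xi_K\in\{0,1\}^j$. In the YES case each is uniform among the strings with an odd number of zeros, and in the NO case among those with an even number. Let $f_i$ be the indicator of
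\[
\{(x_t^{(i)},0):\xi_{t,i}=1\}\quad\text{for }i\le j,\qquad\qquad \{x_t^{(i)}:t\in[K]\}\times\F_p^r\quad\text{for }i>j.
\]
The tester is given the functions $y\mapsto f_i(y+b_i)$ for a uniform $b\in\calZ$. Since $j\ge2$, the $K$ vectors $x_t^{(i)}$ are distinct for each $i\le j$.

Call $t$ {\em live} if $\xi_t$ is the all-ones string. Every $k$-cycle uses a live index, so YES inputs are $k$-cycle-free. A NO input has at least $K/2^j$ live indices with probability $1-o(1)$. In that event, take the tuple of a uniform live index, and fill the last $r$ coordinates of its entries $j+1,\ldots,k$ with a uniform zero-sum tuple. Each value of the $i$th entry then has probability at most $2^j/K$ for $i\le j$, and at most $2^j/(K'p^r)\le2^j/K$ for $i>j$. As $K/p^n\ge K'/p^{m+1}$, the input is $\eps$-far by Claim~\ref{claim:far}.

Fix a set of $Q$ queries. Since $j<k$, the shifts $b_1,\ldots,b_j$ are independent and uniform. So the probability that all $j$ bits of some $\xi_t$ are read is at most $K(Q/p^n)^j$. If this does not happen, the answers have the same distribution in both cases, because any $j-1$ bits of $\xi_t$ are uniform. Hence $K(Q/p^n)^j\ge1/4$, and the lemma follows from $p^n\ge p^mK/K'$.
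\end{proof}

\begin{corollary}\label{cor:lower}
For every $k\ge3$ and prime $p$, the following hold.
\begin{enumerate}
\item $\alpha(k,p)\ge1+\frac{k-2}{k-1}\rho_k$.
\item $\alpha(k,p)\ge1+(1-\frac1j)\gamma_j$ for $2\le j\le k-2$.
\item $\alpha(k,p)\ge1+(1-\frac1j)\frac{\log(p/(4j))}{\log\min(p,2k)}$ for $2\le j\le\min(p/8,k/4)$.
\end{enumerate}
\end{corollary}

\begin{proof}
We apply Lemma~\ref{lem:partial} with $m\to\infty$. For Item~1, use Theorem~\ref{thm:LS} with $j=k-1$ and $K'=K$. For Item~2, take a local PMF for $j$-cycles of size $K=p^{(\gamma_j-o(1))m}$, append $k-j$ zero vectors to each tuple, and let $K'=1$. When $j=2$, the family consists of all pairs $(x,-x)$.

Item~3 uses a construction in the style of Salem and Spencer~\cite{SS}. Let $s=\lceil p/(2k)\rceil$ and $r=\lfloor p/(2js)\rfloor$. Then $s\le p/(4j)$, so $p/(4j)\le rs\le p/(2j)$. Let $m$ be a multiple of $rs$. For every $v\in\{0,\ldots,rs-1\}^m$ in which all symbols occur equally often, put $u=\lfloor v/r\rfloor$ coordinatewise and take the tuple
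\[
\big(-(j-1)v-(k-j)u,\ \underbrace{v,\ldots,v}_{j-1},\ \underbrace{u,\ldots,u}_{k-j}\big)\pmod p .
\]
A zero-sum choice of entries gives a congruence $(j-1)v+(k-j)u\equiv\sum_{i=2}^jv_i+\sum_{i>j}u_i$, where $v_i$ and $u_i$ denote vectors. All coordinates of both sides lie in $[0,p)$, so this is an equality over the integers. Take its inner product with $v$. The rearrangement inequality gives $\langle u_i,v\rangle\le\langle u,v\rangle$. Also $\langle v_i,v\rangle\le\langle v,v\rangle$, with equality only if $v_i=v$. Hence $v_2=\cdots=v_j=v$. All the possible vectors $u$ occur equally often, so we have a $j$-partial PMF with $K=(rs)^{m-o(m)}$ and $K'=s^{m-o(m)}$. It remains to note that $p/s\le\min(p,2k)$.
\end{proof}

\begin{remark}\label{rem:cap}
If Item~1 is tight for $k=p=3$, then the Ellenberg--Gijswijt bound on subsets of $\mathbb Z_3^m$ with no $3$-sunflowers (cap sets) can be improved exponentially. To see this, suppose that there are cap sets $A$ of size $3^{(\gamma_3-o(1))m}$. Run the construction of Lemma~\ref{lem:partial} on the triples $(x,x,x)$, $x\in A$, with $j=3$ and $r=0$. Reading a whole string $\xi_t$ requires queries $y_1,y_2,y_3$ with zero sum and $y_1-y_2=b_2-b_1$. Katz and Tao~\cite{KT} proved that if each of $y_1$, $y_2$, and $y_1+y_2$ is confined to a set of size $Q$ in an abelian group, then $y_1-y_2$ takes at most $Q^{11/6}$ values. Hence $Q=\Omega(3^{6m/11})$ and $\alpha(3,3)\ge\frac6{11}(1+\rho_3)>7.03$, whereas $1+\rho_3/2<6.96$.
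\end{remark}

\subsection{Adaptive Testers}

An adaptive tester can learn a hidden shift, so we now choose the local PMF itself at random.

\begin{proof}[Proof of Theorem~\ref{thm:adaptive}]
Let $G_0=\F_p^m$ and $K=\lfloor p^{m/2}/10\rfloor$. Let $G_1$ be an $\F_p$-space with $K\le|G_1|<pK$, and let $G=G_0\times G_1$. Consider a local PMF for triangles in $G_0$ with sets of entries $U_1,U_2,U_3$. A zero-sum triple $(u_1,u_2,u_3)$ can be added to it if and only if
\begin{equation}\label{eq:add}
-u_i\notin U_{i'}+U_{i''}\qquad\text{whenever }\{i,i',i''\}=\{1,2,3\}.
\end{equation}
Indeed, \eqref{eq:add} says that no triangle has exactly one new entry. It also implies $u_i\notin U_i$, which excludes triangles with exactly two. In particular, local PMFs of size $K$ can be built greedily.

Choose such a list $(u_{t,1},u_{t,2},u_{t,3})_{t\in[K]}$ uniformly at random, and let $w_{t,i}=(u_{t,i},v_{t,i})$ with independent uniform $v_{t,i}\in G_1$. Choose $\xi_t\in\{0,1\}^3$ as in Lemma~\ref{lem:partial}. Let $f_i$ be the indicator of $\{w_{t,i}:\xi_{t,i}=1\}$ for $i\le3$, and of $\{0\}\times G_1$ for $i>3$. As in that lemma, YES inputs are $k$-cycle-free, and NO inputs are $\eps$-far with probability $1-o(1)$, where $\eps=K/(8|G|)=\Theta(K^{-2})$.

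Fix a deterministic tester that makes $Q\le|G|/20$ distinct queries to $f_1,f_2,f_3$. We strengthen the oracle as follows. A query to $f_i$ at $w_{t,i}$ returns $(t,\xi_{t,i})$ and is said to {\em find} $t$, and any other query returns nothing. Until some index is found twice, the YES and NO transcripts have the same distribution.

Condition on a transcript in which no index has been found twice, and on all the triples other than the $t$th. If $t$ has been found, one of its points is now fixed. Apart from this, the conditioning only requires each remaining point $w_{t,i}$ to avoid the earlier queries to $f_i$ and the points excluded by~\eqref{eq:add}. These are at most $Q+K^2|G_1|\le|G|/10$ points. Without these requirements, $w_{t,1},w_{t,2},w_{t,3}$ would be uniform and pairwise independent. So we are conditioning on an event of probability at least $7/10$, and the next query finds $t$ with probability at most $2/|G|$.

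Therefore the expected number of indices found before the first repetition is at most $2QK/|G|$, and the probability of a repetition is at most $4Q^2K/|G|^2$. A tester thus needs $Q=\Omega(|G|/\sqrt K)=\Omega(K^{5/2})=\Omega(\eps^{-5/4})$ queries. Consecutive values of $m$ change $\eps$ by a bounded factor, so this holds for all small $\eps$.
\end{proof}

\section{An Entropic Removal Lemma}\label{sec:entropy}

For a distribution $\lambda$ on $\calZ$ and a subspace $L\subseteq V$, define the {\em deficiency}
\[
h_\lambda(L)=n\dim L-\mathrm H(L(x)),\qquad x\sim\lambda,
\]
where $\mathrm H$ is Shannon entropy. It is convex in $\lambda$ and supermodular in $L$, that is, $h_\lambda(L+L')+h_\lambda(L\cap L')\ge h_\lambda(L)+h_\lambda(L')$. The analysis of the tester uses the following tool.

\begin{theorem}\label{thm:removal}
Let $k\ge3$, let $\nu$ be a distribution on $\calZ$, and let $a=\frac1k\sum_ih_\nu(x_i)$. Then some distribution $\lambda$ on $\calZ$ with the same $k$ marginals as $\nu$ satisfies $h_\lambda(V)\le C_ka$.
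\end{theorem}

For $k=3$ this is a form of the theorem of Fox and Lov\'asz~\cite{FL}, whose subspace sampling we follow. The use of symmetry together with submodularity of entropy comes from~\cite[Section~4]{LS}.

For $k=3$ let $L_i=V$. For $k\ge4$ let $L_i$ be spanned by $x_i$ and all differences $x_u-x_v$ with $u,v\ne i$. It has codimension at most $1$. For $v\ne i$ we have
\begin{equation}\label{eq:diff}
x_i+\sum_{u\ne i}(x_u-x_v)=-(k-1)x_v,
\end{equation}
so $L_i=V$ unless $p\mid k-1$. The next lemma combines the polynomial method with the antichain argument of Sawin and Tao~\cite{ST}.

\begin{lemma}\label{lem:slice}
Let $M$ be a family of pairwise disjoint zero-sum tuples over $\F_p^d$, with sets of entries $Y_1,\ldots,Y_k$. Suppose that on the zero-sum tuples $y\in\prod_iY_i$, the value $L_i(y)$ is a function of $y_i$ for every $i$. Then $|M|\le kp^{\gamma_kd}$.
\end{lemma}

\begin{proof}
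We first find injective maps $\phi_i:Y_i\to\mathbb R$ such that $\sum_i\phi_i(y_i)=0$ for all zero-sum $y\in\prod_iY_i$. If $L_i=V$, then the only such tuples are those of $M$, and we send the $t$th of them to $(t,\ldots,t,-(k-1)t)$. Otherwise $k\ge4$ and $p\mid k-1$. For all $i<i'$, all $u<v$ outside $\{i,i'\}$, and all $z\in\F_p^d$, choose reals $c_{ii'uv}(z)$ that are linearly independent over $\mathbb Q$, and put $c_{i'iuv}=-c_{ii'uv}$. Define $\phi_i(y_i)=\sum_{i',u,v}c_{ii'uv}(y_u-y_v)$. This is well defined by the hypothesis, and the terms of $\sum_i\phi_i(y_i)$ cancel in pairs. The number $\phi_i(y_i)$ determines all the differences $y_u-y_v$ with $u,v\ne i$, and these determine $y_i$ by~\eqref{eq:diff}.

There are at most $p^{\gamma_kd}$ monomials in $d$ variables with individual degrees below $p$ and total degree at most $(p-1)d/k$. Let $W_i$ be the space of functions $Y_i\to\F_p$ that are orthogonal to all of them. The indicator of zero sum is the polynomial $\prod_{l=1}^d(1-(\sum_iy_{i,l})^{p-1})$, and each of its monomials has degree at most $(p-1)d/k$ in some $y_i$. Therefore
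\begin{equation}\label{eq:vanish}
\sum_{y\text{ zero-sum}}\ \prod_iw_i(y_i)=0\qquad\text{for all }w_1\in W_1,\ldots,w_k\in W_k .
\end{equation}
By Gaussian elimination, all but at most $p^{\gamma_kd}$ points of $Y_i$ minimize $\phi_i$ on the support of some nonzero $w_i\in W_i$. If $|M|>kp^{\gamma_kd}$, then this holds for all the entries of some $y\in M$. For the corresponding $w_i$, any $y'$ that contributes to~\eqref{eq:vanish} has $\phi_i(y_i')\ge\phi_i(y_i)$ for all $i$, and hence equals $y$. So the sum is nonzero, a contradiction.
\end{proof}

For $\pi\in S_k$, let $\lambda^\pi$ be the distribution $\lambda$ with its entries permuted by $\pi$, and let $\bar h_\lambda$ be the average of the functions $h_{\lambda^\pi}$. Define
\[
\mu(\lambda)=\max_{L\supsetneq\langle x_1\rangle}\frac{\bar h_\lambda(L)-\bar h_\lambda(x_1)}{\dim L-1}.
\]
This is a continuous function of $\lambda$ with values in $[0,n]$.

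\begin{claim}\label{claim:max}
The maximum is attained at $V$ or at $L_1$.
\end{claim}

\begin{proof}
Assume $k\ge4$, as otherwise $V$ is the only candidate. On the subspaces containing $x_1$, the function $\bar h_\lambda(L)-\bar h_\lambda(x_1)-\mu(\lambda)(\dim L-1)$ is non-positive and supermodular. So its zeros are closed under sums. The largest zero $L$ is invariant under permutations of $x_2,\ldots,x_k$, and it contains a form whose coefficients at some $u,v\ne1$ differ. Subtracting the image of this form under the transposition $(u\,v)$ gives $x_u-x_v\in L$. Hence $L\supseteq L_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:removal}]
Let $\lambda$ minimize $\mu(\lambda)$ among the distributions with the marginals of $\nu$, and write $\mu=\mu(\lambda)$. Since $h_\lambda(V)\le a+(k-2)\mu$ and $C_k=1+\frac{k-2}{1-\gamma_k}$, it suffices to prove $\mu-a\le\gamma_k\mu$. We may assume $\mu>0$. Fix $0<\eta<\mu/(k+2)$. Below, $t\to\infty$ with everything else fixed.

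\medskip\noindent{\bf Types.}
Let $N=k!\,t$, and split the $N$ positions of $G^N$ into blocks of length $t$ indexed by $S_k$. A zero-sum tuple over $G^N$ has {\em type} $(\lambda_\pi)_{\pi\in S_k}$ if its empirical distribution on block $\pi$ is $(\lambda_\pi)^\pi$. There are $p^{o(N)}$ types. For a given type put
\[
e(L)=\frac1{k!}\sum_\pi h_{(\lambda_\pi)^\pi}(L)-a-\mu(\dim L-1).
\]
Let $d=\lceil\mu N\rceil$, $\theta=p^{d-nN}$, and $K=p^{(\mu-a)N}$. By the usual estimate for multinomial coefficients, the set $\mathcal C$ of all tuples of this type satisfies
\begin{equation}\label{eq:count}
|L(\mathcal C)|\cdot\theta^{\dim L}=K\cdot p^{-Ne(L)+o(N)}.
\end{equation}
All fibers of $L$ on $\mathcal C$ have the same size, because permutations of the positions within blocks act transitively on $\mathcal C$.

Choose distributions $\lambda^{(t)}\to\lambda$ whose probabilities are multiples of $1/t$. Let $\calT$ be the set of tuples whose type has $\lambda_\pi=\lambda^{(t)}$ for all $\pi$. For this type, $e(L)\le o(1)$ whenever $L$ contains some $x_i$. Let $Y_i$ be the set of $i$th entries of $\calT$. From now on we consider only zero-sum tuples in $\prod_iY_i$, and we call a pair $(i,y_i)$ a {\em point}.

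In the type of any such tuple, every $\lambda_\pi$ has the marginals of $\lambda^{(t)}$. So does their average $\bar\lambda$, and compactness and the choice of $\lambda$ give $\mu(\bar\lambda)\ge\mu-o(1)$, uniformly over types. Note that $h_{(\lambda_\pi)^\pi}(V)=\bar h_{\lambda_\pi}(V)$ and $\frac1k\sum_ih_{(\lambda_\pi)^\pi}(L_i)=\bar h_{\lambda_\pi}(L_1)$. By Claim~\ref{claim:max} for $\bar\lambda$ and convexity, every type satisfies
\begin{equation}\label{eq:dich}
e(V)\ge-o(1)\qquad\text{or}\qquad\sum_ie(L_i)\ge-o(1).
\end{equation}

\medskip\noindent{\bf Bad points.}
Let $B$ be a random $d$-box over $G^N$. Call a type {\em rare} if $e(L_i)\ge\eta$ for some $i$. For every such type and $i$, declare {\em bad} the $i$th points of all tuples of this type in $B$. By Claim~\ref{claim:box} and~\eqref{eq:count}, the expected number of these points is at most $Kp^{-\eta N+o(N)}$.

By~\eqref{eq:dich}, a type that is not rare has $e(V)\ge-o(1)$ or has $e(L_i)\ge-k\eta$ for all $i$. In both cases, for every $i$, the expected number of values that $L_i$ takes on its tuples in $B$ is at most $Kp^{k\eta N+o(N)}$. Declare $(i,y_i)$ bad also if $L_i$ takes more than $\ell=p^{(k+1)\eta N}$ values on the tuples in $B$ that contain this point and whose type is not rare. The expected total number of bad points is still at most $Kp^{-\eta N+o(N)}$.

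\medskip\noindent{\bf A large disjoint family.}
Let $Z=|\calT\cap B|$. Let $W$ be the sum, over all points, of the square of the number of tuples in $\calT\cap B$ through the point. Exactly $|\calT|^2/|L(\calT)|$ pairs in $\calT$ agree on $L$. So Claim~\ref{claim:box} and~\eqref{eq:count} give
\[
\E W\le\sum_i\sum_{L\ni x_i}\frac{(\E Z)^2}{|L(\calT)|\,\theta^{\dim L}}\le\frac{(\E Z)^2p^{o(N)}}{K}.
\]
Let $M$ be a maximal family of pairwise disjoint tuples in $\calT\cap B$ with no bad point. Let $P$ consist of the bad points and the points of $M$. Every tuple of $\calT\cap B$ meets $P$, so $Z\le\sqrt{|P|W}$ and hence $(\E Z)^2\le\E|P|\cdot\E W$. Thus $\E|P|\ge Kp^{-o(N)}$. The bad points are a negligible part of this, so we can fix $B$ with $|M|\ge Kp^{-o(N)}$.

Translate $B$ so that it becomes the set of zero-sum tuples over $\F_p^d$. No zero-sum tuple on the points of $M$ has a rare type. So among these tuples, each point $(i,y_i)$ occurs with at most $\ell$ values of $L_i$.

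\medskip\noindent{\bf Sampling again.}
Let $c=\lceil\log(2k\ell)\rceil\le d$, and let $B'$ be a random $(d-c)$-box over $\F_p^d$. Keep $y\in M\cap B'$ unless some zero-sum tuple $y'\in B'$ on the points of $M$ has $y_i'=y_i$ and $L_i(y')\ne L_i(y)$ for some $i$. Given $y\in B'$, each of the at most $k\ell$ competing values can occur only if a fixed nonzero vector lies in the subspace defining $B'$, which has probability at most $p^{-c}$. Hence for some $B'$ at least $\frac12p^{-c(k-1)}|M|$ tuples are kept, and they satisfy the hypothesis of Lemma~\ref{lem:slice}. Comparing exponents gives $\mu-a-k^2\eta\le\gamma_k\mu$, and we let $\eta\to0$.
\end{proof}

\section{A Non-adaptive Tester}\label{sec:tester}

For $2\le j\le k-1$, let $u_j$ be the smallest of the numbers
\begin{equation}\label{eq:u}
\text{(a)}\ \ \frac{j-1}j\Big(\rho_k+\frac{k-1-j}{k-2}\Big),\qquad
\text{(b)}\ \ \frac{k\rho_k}j,\qquad
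\text{(c)}\ \ \frac{j-1}j\gamma_j+2C_j\rho_k,
\end{equation}
where (c) is included only if $3\le j\le k/4$. Let $u_k=0$ if $p=2$, and $u_k=((k-1)\rho_k+2)/k$ otherwise. Put $\alpha^*=1+\max_{2\le j\le k}u_j$.

\begin{theorem}\label{thm:tester}
For every $k\ge3$ and prime $p$, $k$-cycle-freeness over $\F_p$ has a non-adaptive one-sided error tester with $O(\eps^{-\alpha^*}\log(1/\eps))$ queries.
\end{theorem}

Let $q=\lceil\alpha^*\log(k/\eps)\rceil$. By adding dummy variables we may assume $n\ge kq$. One round of the tester does the following, independently for each integer $d\in[q,kq]$.
\begin{quote}
Choose a random $d$-box, given by $b$ and $U$. For every $i$, query $f_i$ at each point of $b_i+U$ independently with probability $p^{q-d}$. Reject if a $k$-cycle is seen.
\end{quote}

\subsection{Typical Cycles}

Fix an $\eps$-far input. Let $X_1,\ldots,X_k$ be the sets of Claim~\ref{claim:far}, and denote their density by $p^{-a}$, so $q\ge\alpha^*a$. Let $\nu$ maximize entropy among the distributions on $\calZ\cap\prod_iX_i$ whose marginal probabilities are all at most $2/|X_1|$. A small perturbation of the distribution from Claim~\ref{claim:far} is feasible and has full support, so $\nu$ has full support too. The constraints are linear, so Lagrange multipliers show that $\nu$ has {\em product form}: $\nu(x)=\prod_ig_i(x_i)$ on $\calZ$ for some functions $g_i\ge0$.

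For $x$ in the support of $\nu$, define the pointwise deficiency
\[
\delta(L)=\delta_x(L)=n\dim L+\log\nu\{x':L(x')=L(x)\}.
\]
For $A\subseteq[k]$, let $V_A$ be the span of $\{x_i:i\in A\}$ and let $\sigma_A=\sum_{i\in A}x_i$. We abbreviate $\delta(A)=\delta(V_A)$, $s(A)=\delta(\sigma_A)$, and $D=\delta(V)$. The symbols $\lesssim$, $\gtrsim$, and $\approx$ hide {\em additive} constants that depend only on $k$ and $p$.

\begin{lemma}\label{lem:typical}
With probability at least $1/2$, a cycle $x\sim\nu$ is {\em typical}, meaning that all the following hold.
\begin{enumerate}
\item $\delta(x_i)\approx a$ for all $i$.
\item $\delta(L)\gtrsim0$ and $\delta(L)+\delta(L')\lesssim\delta(L+L')+\delta(L\cap L')$ for all $L,L'$.
\item If $\emptyset\ne A\subsetneq[k]$, and both $L\subseteq V_A$ and $L'\subseteq V_{A^c}$ contain $\sigma_A$, then $\delta(L+L')=\delta(L)+\delta(L')-s(A)$.
\item $D\lesssim C_ka$.
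\item For every partition of $[k]$ into non-empty sets $Z_1,\ldots,Z_j,\{i\}$ with $j\ge3$,
\[
\delta(\sigma_{Z_1},\ldots,\sigma_{Z_j})-a\lesssim\frac{C_j}j\sum_{l=1}^j\big(\delta(\sigma_{Z_l},x_i)-a\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Item~3 always holds, since under a product form the entries in $A$ and those outside $A$ are independent given $\sigma_A$. The number of remaining inequalities is bounded in terms of $k$ and $p$. So it suffices to show that each holds with additive error $O(t+1)$, except with probability $p^{-t}$.

For Items~1 and~2 this follows from Markov's inequality and the bounds
\[
\delta(x_i)\le a+\log2,\quad\E p^{-\delta(x_i)}\le p^{-a},\quad\E p^{-\delta(L)}\le1,\quad\E p^{\delta(L)+\delta(L')-\delta(L+L')-\delta(L\cap L')}\le1 .
\]

For Item~4, let $F$ be the event $\delta(V)>C_k(\frac1k\sum_i\delta(x_i)+t)$, and suppose that $\nu(F)>0$. Let $\nu'$ be $\nu$ conditioned on $F$, so that $h_{\nu'}(x_i)\le\E_{\nu'}\delta(x_i)-\log\nu(F)$. Let $\lambda$ be the distribution that Theorem~\ref{thm:removal} gives for $\nu'$. By the product form, the mean of $\delta(V)$ under a distribution depends only on its marginals. Using also the non-negativity of relative entropy, we get
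\[
\E_{\nu'}\delta(V)=\E_\lambda\delta(V)\le h_\lambda(V)\le C_k\Big(\frac1k\sum_i\E_{\nu'}\delta(x_i)-\log\nu(F)\Big).
\]
By the definition of $F$, this forces $\nu(F)<p^{-t}$.

This argument applies to every distribution of product form. Conditioned on $x_i$, the zero-sum $j$-tuple $(\sigma_{Z_1}+x_i,\sigma_{Z_2},\ldots,\sigma_{Z_j})$ has product form, with convolutions of the functions $g_u$ as factors. Its pointwise deficiency is $\delta(\sigma_{Z_1},\ldots,\sigma_{Z_j})-\delta(x_i)$, and that of its $l$th entry is $\delta(\sigma_{Z_l},x_i)-\delta(x_i)$. This gives Item~5.
\end{proof}

\subsection{Sets of Entries}

The following lemma is the main step of the analysis.

\begin{lemma}\label{lem:sets}
For every typical cycle and every $S\subseteq[k]$ of size $j$ with $2\le j\le k-1$, we have $\delta(S)\lesssim j(1+u_j)a$.
\end{lemma}

\begin{proof}
Items refer to Lemma~\ref{lem:typical}. For disjoint sets $A,B$ with $A\cup B\ne[k]$, let $I(A,B)=\delta(A\cup B)-\delta(A)-\delta(B)$. Any $k-1$ of the forms $x_i$ are linearly independent. So by Item~2, up to additive constants, $I$ is non-negative and non-decreasing in each argument. For a partition of $[k]$ into non-empty sets $A,B,C$, Item~3 gives $I(A,B)=D+s(C)-\delta(A)-\delta(B)-\delta(C)$, and therefore
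\begin{equation}\label{eq:exchange}
I(A,B)=I(A,C)+s(C)-s(B).
\end{equation}
Enlarging $B$ to the complement of $A\cup\{i\}$ and taking $C=\{i\}$, we obtain
\begin{equation}\label{eq:pack}
I(A,B)\lesssim I(A,i)+a\qquad\text{for }i\notin A\cup B.
\end{equation}
Relabel the indices so that $S=[j]$, and put $I_r=I([r-1],r)$ for $2\le r\le k-1$. Telescoping and Item~4 give
\begin{equation}\label{eq:chain}
\delta(S)\approx ja+\sum_{r=2}^jI_r,\qquad\qquad\sum_{r=2}^{k-1}I_r\approx D-(k-1)a\lesssim(k-2)\rho_ka .
\end{equation}
Bound (b) of~\eqref{eq:u} follows at once.

For bound (a), let $\bar I$ be the average of $I_2,\ldots,I_j$. For $r<r'\le k-1$, \eqref{eq:pack} gives $I_r\lesssim I([r-1],r')+a\lesssim I_{r'}+a$. So $I_{r'}\gtrsim\bar I-a$ for all $r'>j$. By~\eqref{eq:chain} we get $(k-2)\bar I-(k-1-j)a\lesssim(k-2)\rho_ka$, which is (a).

We turn to (c), so let $3\le j\le k/4$. We first find a partition $Z_1,\ldots,Z_j,\{i\}$ of $[k]$, with $l\in Z_l$ for all $l\le j$, such that
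\begin{equation}\label{eq:tau}
\frac1j\sum_l\tau_l\lesssim\tau:=2j\rho_ka,\qquad\text{where }\tau_l=I\Big(\bigcup_{l'\ne l}Z_{l'},\,i\Big).
\end{equation}
Let $r=\lfloor(k-j-1)/j\rfloor\ge k/(2j)$. Fix block sizes of at least $r+1$ each, and distribute the indices outside $S$ uniformly at random. For $1\le w\le r$, let $J_w$ be the mean of $I([k]\setminus(R\cup\{i\}),i)$ over a uniform set $R\subseteq S^c$ of size $w$ and a uniform $i\in S^c\setminus R$. Monotonicity gives $\E\tau_l\lesssim J_r\lesssim J_w$. On the other hand, $J_w$ is the mean of $I_{k-w}$ when the indices outside $S$ are ordered at random. So~\eqref{eq:chain} yields $rJ_r\lesssim k\rho_ka$, and some partition satisfies~\eqref{eq:tau}.

Fix this partition, and put
\[
T=D-\sum_l\delta(Z_l)=\sum_{l=2}^jI(Z_1\cup\cdots\cup Z_{l-1},Z_l),\qquad\qquad b=\frac1j\sum_ls(Z_l).
\]
By monotonicity and~\eqref{eq:chain}, $\delta(S)\lesssim ja+T$. We bound $T$ in two ways.

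First, by monotonicity and~\eqref{eq:exchange}, the $l$th term of $T$ is $\lesssim I(\bigcup_{l'\ne l}Z_{l'},Z_l)\approx\tau_l+a-s(Z_l)$. The blocks may be taken in any order. Averaging over the choice of the first block gives
\begin{equation}\label{eq:T1}
T\lesssim(j-1)(a-b+\tau).
\end{equation}
Second, applying Item~3 to the blocks one at a time gives
\[
\delta(\sigma_{Z_1},\ldots,\sigma_{Z_j})=D-\sum_l\big(\delta(Z_l)-s(Z_l)\big)=T+jb.
\]
Item~3 also gives $\delta(\sigma_{Z_l},x_i)-a\approx s(Z_l)+I(Z_l,i)\lesssim s(Z_l)+\tau_{l+1}$, with indices modulo $j$. So Item~5 becomes
\begin{equation}\label{eq:T2}
T\lesssim a+(C_j-j)b+C_j\tau .
\end{equation}
If $b\ge(1-\gamma_j)a$ we use~\eqref{eq:T1}. Otherwise we use~\eqref{eq:T2}, together with $C_j\ge j$ and the identity $1+(C_j-j)(1-\gamma_j)=(j-1)\gamma_j$. In both cases $T\lesssim(j-1)\gamma_ja+C_j\tau$, which is (c).
\end{proof}

\subsection{General Subspaces}

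For $L\subseteq V$, let $S(L)=\{i:x_i\in L\}$.

\begin{lemma}\label{lem:spaces}
For every typical cycle there is an integer $d\in[q,kq]$ such that for all $L\subseteq V$,
\[
\delta(L)\lesssim\psi(L):=d\dim L-(d-q)|S(L)|.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:sets}, $\delta(S)\lesssim q|S|$ for all $S\subsetneq[k]$. In particular $0\lesssim D\lesssim(k-1)q$, so there is an integer $d\in[q,kq]$ with $d\approx kq-D$. Then $\psi(V)=kq-d\approx D$, and $\psi(V_S)=q|S|$ for $|S|\le k-2$. It remains to treat a subspace $L\ne V_S$, where $S=S(L)$.

Suppose first that $p=2$. We use downward induction on $|S|$. Take a form in $L\setminus V_S$ and remove from it the variables in $S$. This gives $\sigma_A\in L$ for a non-empty set $A\subsetneq S^c$. Let $L'=L+V_A$ and $L''=(L\cap V_A)+V_{A^c}$. By Items~2 and~3 of Lemma~\ref{lem:typical},
\[
\delta(L)\lesssim\delta(L')+\delta(L\cap V_A)-\delta(A)=\delta(L')+\delta(L'')-D .
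\]
We have $S(L')\supseteq S\cup A$ and $S(L'')\supseteq A^c\supsetneq S$, so the induction hypothesis applies to both subspaces. Moreover, $|S(L')|+|S(L'')|\ge|S|+k$ and $\dim L'+\dim L''=\dim L+k-1$. Hence $\psi(L')+\psi(L'')\le\psi(L)+\psi(V)$, and $\delta(L)\lesssim\psi(L)$ follows.

Now let $p$ be odd. The choice of $u_k$ gives $d\gtrsim(k\alpha^*-C_k)a\ge(\rho_k+3)a$. Suppose that $|A|\le k-2$, and let $i\ne l$ lie outside $A$. By~\eqref{eq:pack} and bound (a) for $j=2$, we have $I(i,A)\lesssim I(i,l)+a\lesssim(\rho_k+2)a$. Therefore $\delta(A\cup\{i\})-\delta(A)\lesssim d$. Extend $S$ to a set $S'$ by adding indices whose forms make up a basis of $V/L$. Then $L+V_{S'}=V$, $L\cap V_{S'}=V_S$, and $k-1-|S'|=\dim L-|S|$. Adding indices to $S'$ one at a time until its size is $k-1$, we get
\[
\delta(L)\lesssim\delta(S)+D-\delta(S')\lesssim q|S|+d(\dim L-|S|)=\psi(L).\qedhere
\]
\end{proof}

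\begin{proof}[Proof of Theorem~\ref{thm:tester}]
Let $F_d$ be the set of typical cycles for which Lemma~\ref{lem:spaces} holds with $d$, so $\sum_d\nu(F_d)\ge1/2$. Fix $d$ with $F_d\ne\emptyset$, and put $\theta=p^{d-n}$ and $\kappa=p^{q-d}$. All the entries of a given cycle are queried with probability $\theta^{k-1}\kappa^k$. Let $Z$ be the $\nu$-measure of the fully queried cycles in $F_d$, divided by this probability. Then $\E Z=\nu(F_d)$. Grouping pairs of cycles by the space of forms on which they agree, Claim~\ref{claim:box} gives
\[
\E Z^2\le\sum_{x\in F_d}\nu(x)\sum_L\frac{\nu\{x':L(x')=L(x)\}}{\theta^{\dim L}\kappa^{|S(L)|}}=\sum_{x\in F_d}\nu(x)\sum_Lp^{\delta_x(L)-\psi(L)}=O(\nu(F_d)).
\]
So the trial with parameter $d$ rejects with probability at least $(\E Z)^2/\E Z^2=\Omega(\nu(F_d))$. The trials are independent, so a round rejects with probability $\Omega(1)$, and $O(1)$ rounds reject with probability at least $5/6$. Their expected number of queries is $O(qp^q)$. The tester accepts without querying if the chosen query set exceeds six times its expected size, which happens with probability at most $1/6$. It never rejects a $k$-cycle-free input.
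\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:allk}}

\begin{proof}[Proof of Theorem~\ref{thm:allk}]
The lower bounds follow from Item~1 of Corollary~\ref{cor:lower}. Bound (a) and the definition of $u_k$ give $u_j\le1+\frac{k-1}k\rho_k$ for all $j$, which is the general upper bound. Let $p=2$. For $k=4$ we have $\rho_4=4.298\ldots$, so bound (a) is largest at $j=3$, where it equals $\frac23\rho_4$. For $k=5$ we have $\rho_5=2.5961\ldots$, and bound (a) is again largest at $j=3$, where it equals $\frac23(\rho_5+\frac13)<1.954$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $p$. Since $\gamma_j\to0$, the maximum defining $\beta_p$ is attained, and Item~2 of Corollary~\ref{cor:lower} gives the lower bound. For $p=2$, the values of $(1-\frac1j)H(1/j)$ at $j=2,\ldots,6$ are $0.5$, $0.612\ldots$, $0.608\ldots$, $0.577\ldots$, $0.541\ldots$, and $H(1/j)<0.6$ for $j\ge7$. So $\beta_2=\frac23H(1/3)$.

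For the upper bound, recall that $\beta_p\ge1/2$, $\rho_k=O_p((\log k)/k)$, and $C_j=O_p(j)$. We have $u_k=o(1)$, and $u_2\le\frac12+\rho_k$ by (a). If $2k\rho_k\le j<k$, then $u_j\le\frac12$ by (b). Every remaining $j$ is $O_p(\log k)$, so for large $k$ bound (c) applies and gives $u_j\le(1-\frac1j)\gamma_j+O_p(j\rho_k)$. If $\gamma_j\le\frac14$, this is at most $\frac12$ for large $k$. Otherwise $j=O_p(1)$, and it is at most $\beta_p+O_p(\rho_k)$. Theorem~\ref{thm:tester} now gives the upper bound.

For the uniform statement it suffices to consider sequences of pairs $(k,p)$ with $k\to\infty$ in which $p$ is constant or tends to infinity. The first case was just treated. In the second, $\beta_p\to1$ by~\eqref{eq:gamma}. Theorem~\ref{thm:allk} and~\eqref{eq:gamma} give
\[
\alpha(k,p)-1\le\frac1{1-\gamma_k}\le\frac{\log p}{\log(\min(p,k)/(2e))}=(1+o(1))\max(1,\log_kp).
\]
Item~3 of Corollary~\ref{cor:lower}, with $j$ an arbitrarily large constant, gives the matching lower bound.
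\end{proof}

\end{document}
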